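\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\nin}{\noindent}

\begin{document}

\begin{center}
{\Large\bf Rigorous bounds on shake-up and shake-off probabilities in proteins from ground-state energies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The creation of a core hole by an X-ray photon may leave other electrons of a molecule excited (shake-up) or unbound (shake-off). For proteins, the total probability of these events has been estimated from single-determinant overlaps in small model compounds. The error of such estimates is uncontrolled, and correlated methods disagree by more than ten percentage points even for ammonia. Here we prove a variational principle for the main-line intensity in the sudden approximation. Every trial weight gives an upper bound that contains only ground-state energies. The residual of the same weight, if not too large, gives a lower bound, and the two coincide for an optimal weight. Orbital weights reproduce the determinant formula for independent electrons, and leave an interval of only second order when correlation is switched on. Local weights bound the exact shake probability of a molecule of any size from below by energies of the kind that density functional theory supplies, with no assumption on the excitation spectrum. Four such energies give a closed-form bound with the best possible constant. In a continuum model, the surrounding protein adds at least one to two percentage points to the published totals for carbon, nitrogen, oxygen and sulphur.
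\end{abstract}

Damage models for experiments at X-ray free-electron lasers need to know how often the removal of a K-shell electron also disturbs the valence shell. For fast photoelectrons the sudden approximation applies (\AA berg, 1967). Let $\Psi_0$ be the state of the $N$ spectator electrons before ionisation, and let $\Phi_n$ be their eigenstates in the presence of the hole. The line intensities are
\begin{equation}
P_n=|\langle\Psi_0|\Phi_n\rangle|^2 ,
\end{equation}
and the total shake probability is $1-P_0$.

Persson {\em et al.} (2001) evaluated $P_0$ with semi-empirical determinants for a glycine tripeptide and three sulphur compounds. Their average totals were 27\% for carbon, 19\% for nitrogen, 38\% for oxygen and 23\% for sulphur. From experience with the method, they judged these to be upper bounds. Two other lines of work bear on the question.

(i) CORRELATED CALCULATIONS. Cumulant Green's function methods now give satellite spectra of large organic molecules (Kockl\"auner \& Golze, 2024), and coupled-cluster methods are available for small ones. They come without error bounds. For ammonia, the methods compared in a single basis set by Vila {\em et al.} (2020) give main-line intensities from 0.59 to 0.81. The range is still 0.70 to 0.81 if the linear cumulants are left out.

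(ii) RIGOROUS INEQUALITIES. Eckart's (1930) bound is $P_0\ge 1-R/\Delta$, where $\Delta$ is the first excitation energy of the ion and $R$ is the relaxation energy, which equals the mean shake energy (Manne \& \AA berg, 1970). It is empty when $R>\Delta$, the usual situation for core holes. The bounds of Wang {\em et al.} (2026) use energies only, but likewise need an energy difference smaller than a gap. Those of Lin \& Izmaylov (2025) can be improved systematically, but need moments of the final Hamiltonian in the initial wave function, together with spectral information. The overlap of the two normalised densities (see Gu, 2010) needs no wave function, but it tends to one as the molecule grows.

In the present paper we bound $P_0$ for fully correlated electrons by a variational principle that contains the determinant formula as a special case. Several of the tools are borrowed. Exponential weights come from Agmon (1982) and Davies (1987), and the step that joins the two halves of our local estimate is Alberti's (1983) inequality. Logarithmic norms (S\"oderlind, 2006) and Lyapunov metrics (Coppel, 1978) come from stability theory. The lower bound adapts the argument of Mandelstam \& Tamm (1945); for imaginary time see also Okuyama \& Ohzeki (2018). Levitov \& Shytov (1997) used an imaginary-time action as a semiclassical approximation to a related tunnelling amplitude. To our knowledge, the resulting bounds on ground-state overlaps, and their attainment, are new.

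\section*{Results}

We use atomic units. As in the equivalent core approximation, $\Psi_0$ and $\Phi_0$ are the normalised ground states of two $N$-electron Hamiltonians $H_i$ and $H_f$, with energies $E_i$ and $E_f$. For an imaginary time $\tau$, let $H(\tau)=H_i$ and $E(\tau)=E_i$ when $\tau<0$, and let $H(\tau)=H_f$ and $E(\tau)=E_f$ when $\tau>0$. Dots denote derivatives with respect to $\tau$. All proofs are given in Materials and methods.

We begin with a {\bf finite basis}, of any size, and assume that both ground states are non-degenerate. A {\em weight} is a continuous family of invertible matrices $G(\tau)$, smooth on each closed half-line, such that $G-1$, $\dot G$ and $\ddot G$ vanish exponentially as $|\tau|\to\infty$. Write
\begin{equation}
GHG^{-1}-\dot GG^{-1}=K+iA ,
\label{K}
\end{equation}
with $K$ and $A$ Hermitian. Let $e(\tau)$ be the lowest eigenvalue of $K(\tau)$, and put
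\begin{equation}
B=\int_{-\infty}^{\infty}[\,e(\tau)-E(\tau)\,]\,d\tau .
\end{equation}
An {\em orbital weight} applies the same one-electron matrix $g(\tau)$ to every electron. In that case $K$ is an ordinary Hamiltonian, with one- and two-electron terms only.

Suppose that $e(\tau)$ is non-degenerate for all $\tau$, including the limits $\tau=0^\pm$, and let $\chi(\tau)$ be the normalised eigenvector. With $Q=1-|\chi\rangle\langle\chi|$, we define the {\em residual} of the weight as
\begin{equation}
\ell=\alpha+\int_{-\infty}^{\infty}r\,d\tau ,\qquad
r=\|Q(\dot\chi+iA\chi)\| ,\qquad
\cos\alpha=|\langle\chi(0^-)|\chi(0^+)\rangle| ,
\end{equation}
where $0\le\alpha\le\pi/2$.

\medskip\nin
{\bf Theorem 1.} {\it
(a) Every weight gives $P_0\le e^{-2B}$.

(b) If $\ell<\pi/2$, then
\begin{equation}
e^{-2B}\cos^2\ell\;\le\;P_0\;\le\;e^{-2B}.
\label{bracket}
\end{equation}

(c) If $P_0>0$, some weight has $\ell=0$, so that $-\ln P_0=2\max_G B$. If $H_i$ and $H_f$ are one-electron operators, an orbital weight achieves this.

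(d) Keep this orbital weight and add arbitrary Hermitian interactions $\kappa W_i$ and $\kappa W_f$ to the two Hamiltonians. Then $\ell=O(\kappa)$, and the ratio of the two bounds in (\ref{bracket}) is $1-O(\kappa^2)$.}
\medskip

If the one-electron operators are the Fock operators of the molecule and the ion, the common value in (c) is the squared determinant overlap used by Persson {\em et al.} If $W_i$ and $W_f$ are the fluctuation potentials, (d) replaces this value by an interval that contains the correlated result and is exact through first order. The weight is given explicitly in equation (\ref{explicit}).

The same method isolates {\bf shake-off}. Let $\omega_n$ be the excitation energies of the ion, and let $P_{\rm off}$ be the intensity above its first ionisation energy $I$. Redefine $H(\tau)$ and $E(\tau)$ to take their final values only for $0<\tau<T$, and call the resulting integral $B_T$. Then
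\begin{equation}
\sum_nP_ne^{-T\omega_n}\le e^{-B_T},\qquad
P_{\rm off}\ge 1+(e^{TI}-1)P_0-e^{TI-B_T}.
\label{off}
\end{equation}
Any lower bound on $P_0$ may be inserted on the right.

For {\bf local weights} no basis is needed. Let $H_i$ be the non-relativistic Hamiltonian of a molecule with fixed nuclei and the full Coulomb interaction. Let $H_f=H_i+\sum_jv({\bf r}_j)$, where the hole potential $v$ is a sum of Coulomb and bounded terms. We assume only that both ground states exist. Denote by $E[u]$ the lowest energy of $H_i+\sum_ju({\bf r}_j)$ over antisymmetric states. This is the energy functional of density functional theory. Put $v_\tau=0$ for $\tau<0$ and $v_\tau=v$ for $\tau>0$.

\medskip\nin
{\bf Theorem 2.} {\it
Let $f({\bf r},\tau)$ be real, continuous and piecewise smooth in $\tau$. Let $f$, $\dot f$ and $\nabla f$ be bounded and vanish exponentially as $|\tau|\to\infty$, uniformly in ${\bf r}$. Then}
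\begin{equation}
-\ln P_0\;\ge\;2\int_{-\infty}^{\infty}
\Big\{E\big[v_\tau-\dot f-\tfrac12|\nabla f|^2\big]-E[v_\tau]\Big\}\,d\tau .
\label{local}
\end{equation}

No constant in (\ref{local}) depends on $N$, and no gap or weak coupling is assumed. Simple choices of $f$ remove the integral. For a bounded hole potential with bounded gradient, such as that of a smeared 1s charge, define
\begin{equation}
\delta(\lambda,t)=E\big[\lambda v-\tfrac t2|\nabla v|^2\big]-(1-\lambda)E[0]-\lambda E[v].
\end{equation}

\nin
{\bf Corollary.} {\it
(a) Let $u$ be any bounded potential with bounded gradient, let $T>0$, and put $\tilde u=T^2|\nabla u|^2/2$. Then
\begin{equation}
-\ln P_0\ge\frac{2T}{3}\Big\{2E[u]+2E[v-u]+E[u-\tilde u]+E[v-u-\tilde u]-3E[0]-3E[v]\Big\}.
\label{six}
\end{equation}

(b) If $t>0$ and $\delta(\frac12,t)\ge0$, then
\begin{equation}
-\ln P_0\ge\tfrac{16}{3}\,\delta(\tfrac12,0)\,\sqrt t .
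\label{four}
\end{equation}

(c) Let $R,m>0$. If $\delta(\lambda,t)\ge R\lambda(1-\lambda)-mt$ for $0\le\lambda\le1$ and $0\le t\le R/4m$, then}
\begin{equation}
-\ln P_0\ge R^{3/2}/\sqrt m .
\label{pole}
\end{equation}

Bound (\ref{four}) uses four energies: those of the molecule, the ion, and the half-ionised molecule with and without the extra potential. For a weak hole, $R$ in (\ref{pole}) is the relaxation energy and $m=\frac12\int\rho|\nabla v|^2$, with $\rho$ the electron density. In that limit (\ref{pole}) is H\"older's inequality between three sum rules. Part (c) extends it to a hole of any strength.

Both constants are {\bf sharp} among Schr\"odinger Hamiltonians. The factor $16/3$ is approached by an electron in a long box. Equality holds in (\ref{pole}) for any number of interacting electrons in a harmonic well when a uniform field is switched on. If the exact intensity there is $e^{-n}$, the mean and variance of the shake energy give only $P_0\le1/(1+n)$.

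The harmonic example also shows that determinants do not in general give upper bounds on shake. For two electrons with a harmonic repulsion of relative strength $\eta$, Hartree--Fock theory gives $P_0=\exp(-n\sqrt{1-\eta})$. It underestimates the shake, already in first order in $\eta$, whereas (\ref{pole}) is exact.

Finally we consider the {\bf surrounding protein}, which is missing from calculations on model compounds. For this application only, we make two modelling assumptions.
\begin{itemize}
\item[(a)] The electrons of the surroundings form a separate group. Ionisation changes their Hamiltonian only through the potential $-1/r$ of the net charge left on the fragment. Hence $P_0=P_0^{\rm frag}P_0^{\rm sur}$.
\item[(b)] Their ground-state energy is that of a linear continuum, $\delta(\lambda,t)=R\lambda(1-\lambda)-mt$. The continuum fills a region $D$ and has optical dielectric constant $\varepsilon$ and electron density $\rho$.
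\end{itemize}
Nothing is assumed about their excitation spectrum or the shape of $D$. With $\omega_p=\sqrt{4\pi\rho}$, bound (\ref{pole}) gives
\begin{equation}
P_0\le P_0^{\rm frag}\exp\left[-\frac{(1-1/\varepsilon)^{3/2}}{2\omega_p}\int_D\frac{d^3r}{4\pi r^4}\right].
\label{sur}
\end{equation}
The exponent has the form expected from a single-plasmon model (cf.\ Langreth, 1970), but here it is a bound. The integral is the one used in generalised Born models of proteins (Bashford \& Case, 2000). For a spherical shell between radii $r_1$ and $r_2$ it equals $1/r_1-1/r_2$.

We take the typical values $\varepsilon=2.5$ and $\rho=0.44$ \AA$^{-3}$. Then $\omega_p=0.905$, and the coefficient of the integral exceeds 0.135 \AA. Table 1 shows the consequences for $r_1=4$ \AA, a cavity slightly larger in volume than the tripeptide. We stop at $r_2=20$ \AA\ because a 12 keV photoelectron travels about 17 \AA\ in the time $1/\omega_p$. The sudden approximation is not reliable farther out.

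\section*{Discussion}

The results replace a judgement about the error of shake probabilities by inequalities. Theorem 1 brackets the correlated value, and the bracket can be closed completely. Its upper bound on $P_0$ stays valid if $e(\tau)$ is replaced by any lower bound, and $E_i$ and $E_f$ by upper bounds. A weight that equals one outside a finite interval then gives a certified result from energy bounds alone.

Theorem 2 may be the more useful for whole proteins. The Kohn--Sham determinant is not the wave function of the molecule, so its overlaps need not be the true ones, even with the exact functional. Equation (\ref{local}) shows that the energies of the theory nevertheless constrain the true overlap. The bound is additive over independent subunits, so it does not fade as the molecule grows. With an approximate functional it becomes an estimate rather than a certificate.

The two examples of missing physics treated here, correlation in the harmonic well and polarisation of the surroundings, both increase the shake. The fragment values of Persson {\em et al.} should therefore not be relied on as upper bounds for proteins. Equation (\ref{off}) is relevant to charge build-up, since shake-off leaves the core hole in place and the subsequent Auger decay produces a third vacancy.

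The limits of this work should be stated. We have carried out no electronic structure calculation, and the widths of the bounds for real peptides remain to be determined. Table 1 depends on the continuum model and inherits any error in the fragment values. The lower bound on $P_0$ needs the eigenvector $\chi$ as well as energies, and we have not shown that the constant in Theorem 1(d) is independent of molecular size. The sudden approximation and the ground-state description of the core-ionised molecule are retained throughout.

\section*{Materials and methods}

{\bf Proof of Theorem 1(a) and equation (\ref{off}).}
Put $S=\langle\Phi_0|\Psi_0\rangle$. Let $\psi=\Psi_0$ for $\tau\le0$ and $\psi=e^{-\tau(H_f-E_f)}\Psi_0$ for $\tau\ge0$. Then $\dot\psi=-(H-E)\psi$, and $\psi\to S\Phi_0$ as $\tau\to\infty$. Define
\[
\phi(\tau)=\exp\Big[\int_{-\infty}^\tau(e-E)\,d\tau'\Big]\,G(\tau)\psi(\tau).
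\]
Equation (\ref{K}) gives
\begin{equation}
\dot\phi=-(K-e+iA)\phi ,\qquad \phi(-\infty)=\Psi_0,\qquad\phi(\infty)=e^BS\,\Phi_0 .
\label{phi}
\end{equation}
Since $K-e\ge0$, the norm of $\phi$ never increases. Thus $e^B|S|\le1$, which is (a).

If $H$ returns to $H_i$ at $\tau=T$, the solution of $\dot\psi=-(H-E)\psi$ tends instead to $\Lambda\Psi_0$, with $\Lambda=\sum_nP_ne^{-T\omega_n}$. The same argument gives $\Lambda\le e^{-B_T}$. Dropping the terms with $\omega_n>I$ gives $\Lambda\ge P_0+e^{-TI}(1-P_0-P_{\rm off})$, and (\ref{off}) follows.

\medskip\nin
{\bf Proof of Theorem 1(b).}
Put $a=|\langle\chi|\phi\rangle|$ and $b=\|Q\phi\|$. Both are locally Lipschitz on each half-line. Since $(K-e)\chi=0$,
\[
\frac{d}{d\tau}\langle\chi|\phi\rangle=\langle\dot\chi+iA\chi\,|\,\phi\rangle .
\]
The component $\langle\chi|\dot\chi+iA\chi\rangle$ is purely imaginary and changes only the phase. Hence $|\dot a|\le rb$ almost everywhere. Because $a^2+b^2$ does not increase, $b\dot b\le-a\dot a\le rab$. Thus $\dot b\le ra$ almost everywhere, as $\dot b$ vanishes almost everywhere on the set where $b=0$.

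Let $\beta(\tau)=\int_\tau^\infty r\,d\tau'$, with $\alpha$ added when $\tau<0$. Then $0\le\beta\le\ell<\pi/2$. The function $y=a\cos\beta-b\sin\beta$ satisfies
\[
\dot y=(\dot a+rb)\cos\beta+(ra-\dot b)\sin\beta\ge0
\]
on each half-line, and $y(-\infty)=\cos\ell>0$.

To cross $\tau=0$, write $y=\|\phi\|\cos(\theta+\beta)$, where $\theta$ is the angle between the rays of $\phi$ and $\chi$. Just before the jump, $y>0$ and so $\theta+\beta<\pi/2$. At the jump $\beta$ falls by $\alpha$, while $\theta$ rises by at most $\alpha$ by the triangle inequality. So $y$ does not decrease there either. Therefore $e^B|S|=y(\infty)\ge\cos\ell$.

\medskip\nin
{\bf Proof of Theorem 1(c).}
First let $H_i$ and $H_f$ be sums of one-electron matrices $h_i$ and $h_f$. Adding constants changes neither $B$ nor $\ell$. We may therefore assume that the $N$ occupied levels of each matrix are negative and the others positive. Define $h(\tau)$ in the same way as $H(\tau)$, and put $U(\tau)=e^{-\tau h(\tau)}$.

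Let $X$ be the occupied space of $h_i$ and $Y$ the unoccupied space of $h_f$. The determinant $S$ is non-zero, so $X\cap Y=\{0\}$ and $X\oplus Y$ is the whole orbital space. Define a positive matrix $M(\tau)$ to have no elements between $X$ and $Y$, and by
\begin{align}
\langle z|M(\tau)|z\rangle&=2\int_{-\infty}^\tau\langle Uz|\,|h|\,|Uz\rangle\,d\tau' &&(z\in X),\nonumber\\
\langle z|M(\tau)|z\rangle&=2\int_\tau^{\infty}\langle Uz|\,|h|\,|Uz\rangle\,d\tau' &&(z\in Y).
\label{M}
\end{align}
Both integrals converge, since $Uz$ decays exponentially in the relevant direction. Put $g=(U^{-1}MU^{-1})^{1/2}$, so that $\langle gUz|gUz'\rangle=\langle z|M|z'\rangle$.

We check that $g$ is a weight. Let $p$ project on the occupied space of $h_f$, and put $q=1-p$. The projection on $X$ along $Y$ has the form $p+\gamma$, with $\gamma=q\gamma p$. For $\tau\ge0$ and any orbital $w$, split $U^{-1}w=x+y$ with $x=(p+\gamma)e^{\tau h_f}w\in X$ and $y\in Y$. Write $\gamma_\tau=e^{-\tau h_f}\gamma e^{\tau h_f}$.

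The integral in (\ref{M}) for $y$ equals $\|U(\tau)y\|^2=\|qw-\gamma_\tau w\|^2$. For $x$, the negative times contribute $\|x\|^2$. The interval $(0,\tau)$ contributes
\[
\|pw\|^2-\|px\|^2+\|qx\|^2-\|\gamma_\tau w\|^2 .
\]
Adding the three terms gives
\begin{equation}
g^2=1-\gamma_\tau-\gamma_\tau^\dagger+2e^{\tau h_f}\gamma^\dagger\gamma\,e^{\tau h_f}\qquad(\tau\ge0).
\label{explicit}
\end{equation}
All terms after the first decay exponentially, with their derivatives, because $\gamma$ maps negative levels to positive ones. The construction is symmetric under $\tau\to-\tau$, $h\to-h$, $i\leftrightarrow f$, $X\leftrightarrow Y$. So (\ref{explicit}) also holds for $\tau\le0$, with $h_i$ in place of $h_f$ and with $\gamma$ the map from the unoccupied to the occupied space of $h_i$ whose graph is $Y$. Continuity at $\tau=0$ follows from that of $M$ and $U$.

Let $k$ be the Hermitian part of $ghg^{-1}-\dot gg^{-1}$. Differentiating $\langle gUz|gUz'\rangle$ gives
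\[
-2\langle gUz|k|gUz'\rangle=\langle z|\dot M|z'\rangle .
\]
The subspaces $gUX$ and $gUY$ are orthogonal complements. By (\ref{M}), $k$ does not couple them, is negative definite on the first and is positive definite on the second. The unique ground state $\chi$ of $K=\sum_jk_j$ is therefore the determinant built from $gUX$.

This determinant is proportional to $G\psi$, and hence to $\phi$. Since $\phi$ is continuous, $\alpha=0$. Applying $Q$ to (\ref{phi}), with $\phi$ a non-zero multiple of $\chi$, gives $r=0$. Thus $\ell=0$.

For general $H_i$ and $H_f$, apply the same construction to these matrices themselves, regarded as a one-particle problem with only the lowest level occupied.

\medskip\nin
{\bf Proof of Theorem 1(d).}
At $\kappa=0$ the gap of $K(\tau)$ is positive and continuous on each closed half-line, with positive limits at infinity. It is thus bounded away from zero. The perturbation changes $K$ by $O(\kappa)$ uniformly in $\tau$. For small $\kappa$ the gap persists, and the projector on $\chi$ and the reduced resolvent $Q(K-e)^{-1}Q$ change by $O(\kappa)$. In particular $\alpha=O(\kappa)$.

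Differentiating the eigenvalue equation gives
\[
Q(\dot\chi+iA\chi)=\big[\,iQA-Q(K-e)^{-1}Q\dot K\,\big]\chi .
\]
Both $A$ and $\dot K$ are affine in $\kappa$, with coefficients of order $e^{-c|\tau|}$ for some $c>0$. The expression vanishes at $\kappa=0$, so $r=O(\kappa e^{-c|\tau|})$. Hence $\ell=O(\kappa)$.

\medskip\nin
{\bf Proof of Theorem 2.}
Put $F=\sum_jf({\bf r}_j,\tau)$. For $\tau\le0$ let $\varphi=e^F\Psi_0$, which is antisymmetric and has finite energy. All potentials commute with $F$, so integration by parts in the eigenvalue equation gives
\[
\langle\varphi|H_i-E_i|\varphi\rangle=\tfrac12\sum_j\langle\varphi|\,|\nabla f({\bf r}_j,\tau)|^2\,|\varphi\rangle .
\]
Also $d\ln\|\varphi\|/d\tau=\langle\varphi|\dot F|\varphi\rangle/\|\varphi\|^2$. Using $\varphi$ as a trial state, we obtain
\[
E\big[-\dot f-\tfrac12|\nabla f|^2\big]\le E_i-\frac{d}{d\tau}\ln\|e^F\Psi_0\| .
\]
For $\tau\ge0$ the trial state $e^{-F}\Phi_0$ gives in the same way
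\[
E\big[v-\dot f-\tfrac12|\nabla f|^2\big]\le E_f+\frac{d}{d\tau}\ln\|e^{-F}\Phi_0\| .
\]
Both norms tend to one at infinity. The integral in (\ref{local}) is therefore at most
\[
-\ln\big(\|e^{F(0)}\Psi_0\|\,\|e^{-F(0)}\Phi_0\|\big).
\]
By the Cauchy--Schwarz inequality, the product of the norms is at least $|S|$. This proves (\ref{local}).

The proof holds unchanged in a box and for other local interactions. In a harmonic well it also allows $f$ to be linear in ${\bf r}$, since the ground states fall off faster than any exponential.

\medskip\nin
{\bf Proof of the Corollary.}
For (a), take $f=-(T-|\tau|)u$ when $|\tau|\le T$, and $f=0$ otherwise. With $x=1-|\tau|/T$, the potentials in (\ref{local}) are $u-x^2\tilde u$ for $-T<\tau<0$ and $v-u-x^2\tilde u$ for $0<\tau<T$. The functional $E$ is an infimum of affine functionals and is therefore concave. So
\[
E[u-x^2\tilde u]\ge(1-x^2)E[u]+x^2E[u-\tilde u],
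\]
and likewise with $v-u$ in place of $u$. Integration gives (\ref{six}).

For (b), put $u=v/2$ and $T=2\sqrt t$. The right side of (\ref{six}) becomes $\frac43\sqrt t\,[\,4\delta(\frac12,0)+2\delta(\frac12,t)\,]$.

For (c), put $\Omega=\sqrt{m/R}$, $x=\frac12e^{-\Omega|\tau|}$ and $f=-xv/\Omega$. The values of the integrand in (\ref{local}) at $\tau$ and $-\tau$ add up to $\delta(x,t)+\delta(1-x,t)$, with $t=x^2R/m\le R/4m$. By hypothesis this sum is at least $2R(x-2x^2)$. Its integral over $\tau>0$ is $R/2\Omega$, which gives (\ref{pole}).

\medskip\nin
{\bf Sharpness.}
Take one electron in the box $|x|\le L$, with $H_i=-\frac12d^2/dx^2-x$ and $v=2x$. As $L\to\infty$, we have $E[v/2]=\pi^2/8L^2$ and $E_i=E_f=-L+O(1)$. Thus $\delta(\frac12,t)=L+O(1)-2t$. At the largest admissible $t$, the right side of (\ref{four}) is $(8\sqrt2/3)L^{3/2}(1+o(1))$.

The two ground states are positive mirror images. Each is an Airy function of $2^{1/3}$ times the distance from its own wall, up to a bounded shift and a correction from the opposite wall that is negligible for $|x|\le1$. Since $\ln{\rm Ai}(z)\sim-\frac23z^{3/2}$, each equals $\exp[-(2\sqrt2/3)L^{3/2}(1+o(1))]$ on $|x|\le1$. This interval alone gives $-\ln P_0\le(8\sqrt2/3)L^{3/2}(1+o(1))$. So $16/3$ cannot be increased.

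Next take $N$ interacting electrons in a harmonic well of frequency $\omega$, with $v={\cal E}x$. The centre of mass separates (cf.\ Kohn, 1961), and the field displaces it by $d={\cal E}/\omega^2$. Hence $P_0=e^{-n}$ with $n=N\omega d^2/2$. Also $\delta(\lambda,t)=R\lambda(1-\lambda)-mt$ exactly, with $R=N{\cal E}^2/2\omega^2$ and $m=N{\cal E}^2/2$. Since $R^{3/2}/\sqrt m=n$, (\ref{pole}) is an equality. The shake energy has mean $n\omega$ and variance $n\omega^2$, for which Cantelli's inequality gives $P_0\le1/(1+n)$.

For $N=2$, let the interaction be $-\frac12\eta\omega^2|{\bf r}_1-{\bf r}_2|^2$ with $0<\eta<\frac12$. Its mean value in a doubly occupied orbital is $-\eta\omega^2$ times the variance of ${\bf r}$. The restricted Hartree--Fock orbital is thus a Gaussian of frequency $\omega\sqrt{1-\eta}$, and the field shifts it by $d$. The squared determinant overlap is $\exp(-\omega d^2\sqrt{1-\eta})=\exp(-n\sqrt{1-\eta})$.

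\medskip\nin
{\bf Derivation of equation (\ref{sur}).}
Smear the unit charge over a small sphere inside the cavity. Let ${\bf D}_0$ be its field in vacuum and ${\bf D}$ its displacement field in the medium. The polarisation energy is
\[
R=\frac1{8\pi}\int\Big(|{\bf D}_0|^2-\frac{|{\bf D}|^2}{\varepsilon({\bf r})}\Big)\,d^3r ,
\]
where $\varepsilon({\bf r})$ equals $\varepsilon$ in $D$ and one elsewhere. By Thomson's principle, ${\bf D}$ minimises $\int|{\bf D}|^2/\varepsilon({\bf r})$ among fields with the same divergence. Inserting ${\bf D}_0$ gives $R\ge(1-1/\varepsilon)J/8\pi$, where $J=\int_Dr^{-4}d^3r$. Furthermore $m=\rho J/2=\omega_p^2J/8\pi$. Substitution in (\ref{pole}) gives (\ref{sur}).

\section*{References}
{\small\parindent=0pt\parskip=2pt

\AA berg T. 1967. {\em Phys. Rev.} 156: 35.

Agmon S. 1982. {\em Lectures on exponential decay of solutions of second-order elliptic equations.} Princeton University Press.

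Alberti PM. 1983. {\em Lett. Math. Phys.} 7: 25.

Bashford D, Case DA. 2000. {\em Annu. Rev. Phys. Chem.} 51: 129.

Coppel WA. 1978. {\em Dichotomies in stability theory.} Springer.

Davies EB. 1987. {\em Amer. J. Math.} 109: 319.

Eckart C. 1930. {\em Phys. Rev.} 36: 878.

Gu S-J. 2010. {\em Int. J. Mod. Phys. B} 24: 4371; arXiv:0811.3127.

Kockl\"auner J, Golze D. 2024. arXiv:2412.17132.

Kohn W. 1961. {\em Phys. Rev.} 123: 1242.

Langreth DC. 1970. {\em Phys. Rev. B} 1: 471.

Levitov LS, Shytov AV. 1997. {\em JETP Lett.} 66: 214.

Lin J, Izmaylov AF. 2025. arXiv:2503.12224.

Mandelstam L, Tamm I. 1945. {\em J. Phys. (USSR)} 9: 249.

Manne R, \AA berg T. 1970. {\em Chem. Phys. Lett.} 7: 282.

Okuyama M, Ohzeki M. 2018. arXiv:1806.09040.

Persson P, Lunell S, Sz\"oke A, Ziaja B, Hajdu J. 2001. {\em Protein Sci.} 10: 2480.

S\"oderlind G. 2006. {\em BIT Numer. Math.} 46: 631.

Vila FD, Rehr JJ, Kas JJ, Kowalski K, Peng B. 2020. arXiv:2006.07477.

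Wang X-K, Jia H, Wu S, Chen Z-B. 2026. arXiv:2610.39136.
\par}

\begin{table}[hbpt]
\nin
Table 1.\ {\it Total shake probabilities for an atom at the centre of a protein of radius $r_2$. The last two columns are lower limits from equation (\ref{sur}), rounded down, for a cavity of radius 4 \AA. They treat the fragment averages of Persson et al.\ (2001) as exact.}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline\hline
Atom & Fragment & $r_2=10$ \AA & $r_2=20$ \AA\\
\hline
C & 27\% & 28.4\% & 28.9\%\\
N & 19\% & 20.6\% & 21.1\%\\
O & 38\% & 39.2\% & 39.6\%\\
S & 23\% & 24.5\% & 25.0\%\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
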